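# Topological FFLO Phase at Arbitrary Attraction in 1D Fermi Gases with Rashba and Dresselhaus Spin-Orbit Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive Hubbard chain with Rashba coupling $\alpha$, Dresselhaus coupling $\beta$ and a Zeeman field, for small $\alpha$ and any interaction $U<0$. At density $n$ and polarization $p$, an arbitrarily weak Rashba term can turn the interband Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) liquid into a topological intraband one when $\beta=t\tan(\pi n/2)$. We express the gap exponent and the Luttinger parameter of this phase through Bethe-ansatz data. We prove that the scaling dimension controlling the conversion increases strictly with $|U|$, so there is a unique critical attraction. It is infinite exactly when $(1-n)/(1-np)\le m_c$, where $0.58<m_c<0.60$. This requires $\beta$ above about $0.75\,t$. For every $U<0$, there are densities and polarizations at which the phase is a pairing-dominated topological FFLO superfluid.

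## I. Introduction

A paired wire with a single pair of Fermi points carries Majorana modes at its ends [1]. Spin-orbit coupling and a Zeeman field can produce such a wire [2], and both can be engineered in ultracold gases. If the field has a component along the spin-orbit axis, the pairs acquire a momentum. Mean-field theory then predicts topological FFLO states [3], most recently also in altermagnetic wires [4].

An isolated one-dimensional (1D) gas conserves particle number and has no long-range pair order. Its topological phase is a liquid with one gapless mode and gapless single fermions [5]. For Rashba spin-orbit coupling (RSOC), this phase was found with the density matrix renormalization group (DMRG) [6]. Mosadeq, Zare and Asgari [7] added Dresselhaus spin-orbit coupling (DSOC). From DMRG at $U=-2t$, they concluded that DSOC stabilizes a topological intraband FFLO phase. Their calculation leaves open what its exponents are and how much attraction it tolerates.

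The closest analytical work is that of Braunecker *et al.* [8], with its extension to proximity-coupled wires [9]. There a weak transverse field gaps half of the modes of a spin-orbit-coupled liquid. We borrow this mechanism. Those works start from an unpolarized liquid with separate spin and charge modes, whose parameters are inputs. They do not cover the attractive chain, which has a spin gap when unpolarized and mixes spin with charge when polarized. The polarized chain without spin flips is well understood through the Bethe ansatz [10–13].

Here we expand around that solvable chain, so the interaction is treated without approximation. For $\alpha\to0$ we obtain the position of the topological phase, its pair momentum, its exponents and its full range of stability in $U$. To our knowledge these results are new.

The derivation uses two standard inputs: the Bethe-ansatz description of the low-energy spectrum, and the usual rules for a weak cosine perturbation. They are stated as (I) and (II) below. The theorem in Sec. III D is then proved from the Bethe integral equations. We do not claim a mathematical construction of the lattice ground state at $\alpha\ne0$.

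Section II defines the model and the observables. Section III derives the phase and its boundaries, and Sec. IV concludes.

## II. Model and Physical Quantities

### A. Model

With $c_j=(c_{j\uparrow},c_{j\downarrow})^T$, the Hamiltonian is

$$
H=\sum_j\big[c_j^\dagger(-t+i\alpha\sigma_y+i\beta\sigma_z)c_{j+1}+{\rm H.c.}\big]+\sum_jc_j^\dagger(h\sigma_z-\mu)c_j+U\sum_jn_{j\uparrow}n_{j\downarrow}. \tag{1}
$$

Its Bloch matrix is that of Ref. [7],

$$
H_0(k)=-2t\cos k-2\alpha\sin k\,\sigma_y+(h-2\beta\sin k)\sigma_z .
$$

We take $t,\beta,h>0$ and $U<0$. The thermodynamic limit comes first, followed by $\alpha\to0$ at fixed $U$.

### B. Key Physical Quantities

*Density and polarization.* We trade $\mu$ and $h$ for the density $n$ and the magnitude $p$ of the polarization at $\alpha=0$. Throughout, $0<n<1$ and $0<p<1$.

*Pair correlations.* These are $P_{ll'}=\langle c^\dagger_{l\uparrow}c^\dagger_{l\downarrow}c_{l'\downarrow}c_{l'\uparrow}\rangle$. Their Fourier transform is the pair momentum distribution $n_k^{\rm pair}$.

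*Topological criterion.* We call a phase *helical* if its low-energy theory is a Luttinger liquid of one spinless fermion. With Luttinger parameter $K$, it has

$$
P_{ll'}\propto e^{-iQ(l-l')}\,|l-l'|^{-2/K}. \tag{2}
$$

For $K>1$ the pair susceptibility diverges, and pairing dominates the density-wave correlations, which decay with exponent $2K$. Following Refs. [5,6], we call this a topological superfluid. It is a *topological FFLO superfluid* if also $Q\neq0$. A weak external pair field at wave number $Q$ then opens a gap and leaves Majorana end modes [9].

## III. Results

### A. Band Structure and Pairing Mechanism

Define

$$
\lambda=\sqrt{\alpha^2+\beta^2},\qquad \tau=\sqrt{t^2+\lambda^2},\qquad \tan\gamma=\lambda/t .
$$

Rotate the spins so that the spin-orbit axis $(0,\alpha,\beta)/\lambda$ points along $-z$. Then

$$
H_0(k)=-2\tau\cos(k+\gamma\sigma_z)-h_\parallel\sigma_z+h_\perp\sigma_x,\qquad h_\parallel=\frac{h\beta}{\lambda},\quad h_\perp=\frac{h\alpha}{\lambda}.
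$$

The standard gauge transformation $c_{j\sigma}=e^{-i\sigma\gamma j}\tilde c_{j\sigma}$ [8,14] leaves singlet pairs unchanged. On an open chain it gives exactly

$$
H=H_{\rm Hub}+h_\perp\sum_j\big(e^{2i\gamma j}\tilde c^\dagger_{j\uparrow}\tilde c_{j\downarrow}+{\rm H.c.}\big). \tag{3}
$$

Here $H_{\rm Hub}$ is the ordinary Hubbard chain with hopping $\tau$, interaction $U$ and field $h_\parallel$. At $\alpha=0$, DSOC therefore only widens the band. For $\alpha\neq0$ it has two further roles. It keeps the polarizing field $h_\parallel$ nonzero, and it sets the wave number $2\gamma$ of the spin flips.

Let $k_{\uparrow,\downarrow}=\pi n(1\pm p)/2$. A spin flip takes a left-moving $\downarrow$ fermion to a right-moving $\uparrow$ fermion with conserved momentum when $2\gamma=k_\uparrow+k_\downarrow=\pi n$. For $\alpha\to0$ this resonance is

$$
\beta=t\tan(\pi n/2). \tag{4}
$$

At $U=0$ it gaps those two Fermi points. The remaining ones, $k_\downarrow+\gamma$ and $-k_\uparrow-\gamma$, both lie in the lower helicity band. Their sum is

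$$
Q=-\pi np. \tag{5}
$$

We now determine when this survives the attraction.

### B. The FFLO Liquid in the Absence of RSOC

The ground state of $H_{\rm Hub}$ contains two Fermi seas. Unpaired fermions ($i=1$) have density $n_1=np$ and momenta $|k|<k_0$. Bound pairs ($i=2$) have density $n_2=n(1-p)/2$ and scaled rapidities $|x|<X_2$. Put

$$
\kappa=4\tau/|U|,\qquad X_1=\kappa\sin k_0 .
$$

Let $a$ denote convolution with $a(x)=1/[\pi(1+x^2)]$, and let $\chi_i$ be the indicator of $[-X_i,X_i]$. The dressed charge of a constant vector $q$ solves

$$
f=q-T\chi f,\qquad T=\begin{pmatrix}0&a\\a&a^2\end{pmatrix},\qquad \chi={\rm diag}(\chi_1,\chi_2). \tag{6}
$$

We write $r$ for the solution with $q=(1,2)$, the dressed particle number. We write $s$ for the solution with $q=(1,0)$, the dressed spin. A symbol $f_i$ used as a number means $f_i(X_i)$. The determinant of the dressed charge matrix is

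$$
d=(s_1r_2-s_2r_1)/2 .
$$

The root densities $\rho_i$ and the derivatives $\varepsilon_i'$ of the dressed energies obey the same equations:

$$
\begin{aligned}
y_1(k)&=\nu(k)-\kappa\cos k\,(a\chi_2y_2)(\kappa\sin k),\\
y_2(x)&=\int_{-\pi}^{\pi}\!a(x-\kappa\sin k)\,\nu\,dk-\int_{-k_0}^{k_0}\!a(x-\kappa\sin k)\,y_1\,dk-(a^2\chi_2y_2)(x).
\end{aligned}\tag{7}
$$

For $y=\rho$ one takes $\nu=1/2\pi$. For $y=\varepsilon'$ one takes $\nu=2\tau\sin k$. The second case follows by differentiating the dressed-energy equations and using $\varepsilon_i=0$ at the Fermi points. The sound velocities are $v_i=\varepsilon_i'/2\pi\rho_i$, evaluated at those points.

We bosonize with $\psi_{\sigma R,L}\sim e^{i(\theta_\sigma\pm\phi_\sigma)}$ and set $\phi_{c,s}=\phi_\uparrow\pm\phi_\downarrow$ and $\theta_{c,s}=(\theta_\uparrow\pm\theta_\downarrow)/2$.

**Input (I)** [10–12]. The ground states with $0<n,p<1$ are described by Eqs. (6) and (7), with $0<k_0<\pi$, $0<X_2<\infty$ and positive $\rho_i$ and $v_i$. Their low-energy spectrum, given in Eqs. (23)–(31) of Ref. [12], is that of

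$$
H_{\rm LL}=\sum_{i=1,2}\frac{v_i}{2\pi}\int dx\,\big[(\partial_x\phi_i)^2+(\partial_x\theta_i)^2\big], \tag{8}
$$

where $\phi_c=r_1\phi_1+r_2\phi_2$ and $\phi_s=s_1\phi_1+s_2\phi_2$.

The conjugate fields are then

$$
\theta_c=\frac{s_1\theta_2-s_2\theta_1}{2d},\qquad \theta_s=\frac{r_2\theta_1-r_1\theta_2}{2d}.
$$

This is the interband FFLO liquid. Its pair correlations have equal components at $\pm\pi np$.

### C. Effect of a Weak RSOC

**Input (II)** [15]. A local operator contains the vertex operators allowed by symmetry, with nonzero amplitudes apart from accidental zeros. A weak, nonoscillating cosine of a self-commuting field pins that field if its scaling dimension is below 2. It is irrelevant if the dimension exceeds 2.

*The resonant term.* The operator $\psi_{\uparrow R}^\dagger\psi_{\downarrow L}$ turns the last term of Eq. (3) into a multiple of $h_\perp\cos[\Phi-(2\gamma-\pi n)x]$, up to a constant phase. Here

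$$
\Phi=\phi_c+2\theta_s=r_1\phi_1+r_2\phi_2+(r_2\theta_1-r_1\theta_2)/d .
$$

The field $\Phi$ commutes with itself. The scaling dimension of $e^{i\Phi}$ is one quarter of the sum of the squared coefficients:

$$
\boxed{\Delta=\tfrac14\,(r_1^2+r_2^2)\,(1+d^{-2}).} \tag{9}
$$

All other allowed cosines have arguments $l\Phi+2l_\uparrow\phi_\uparrow+2l_\downarrow\phi_\downarrow$ with integer coefficients. At resonance they oscillate with wave number $2(l_\uparrow k_\uparrow+l_\downarrow k_\downarrow)$. Only finitely many have dimension at most 2. We exclude the finitely many lines in the $(n,p)$ plane on which one of these, other than a harmonic of $\Phi$, is commensurate.

For $\Delta>2$ the two-mode liquid survives a weak RSOC. For $\Delta<2$ the field $\Phi$ is pinned, with a gap

$$
\Gamma\propto|\alpha|^{1/(2-\Delta)}. \tag{10}
$$

Pinning persists for detunings of order $\Gamma$. The phase thus forms a tongue whose tip at $\alpha=0$ is given by Eq. (4).

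*Nature of the pinned phase.* Define

$$
\phi=\phi_c-\Phi/2,\qquad \theta=\theta_c-\phi_s/2,\qquad \Theta=\theta_c+\phi_s/2 .
$$

Then $(\phi,\theta)$ and $(\Phi/2,\Theta)$ are independent canonical pairs, and

$$
\psi_{\downarrow R},\ \psi_{\uparrow L}\sim e^{i(\theta\pm\phi)},\qquad \psi_{\uparrow R},\ \psi_{\downarrow L}\sim e^{i(\Theta\pm\Phi/2)}.
$$

Vertex operators containing $\Theta$ have exponentially decaying correlations. Every other product of fermions is a power of the pinned operator $e^{i\Phi}$ times a product of $\psi_{\downarrow R}$, $\psi_{\uparrow L}$ and their adjoints. The phase is therefore helical.

Of the two FFLO components, $\psi_{\downarrow L}\psi_{\uparrow R}\sim e^{2i\Theta}$ becomes short ranged, while $\psi_{\downarrow R}\psi_{\uparrow L}\sim e^{2i\theta}$ survives. This gives Eq. (2), with $Q$ tending to the value (5) as $\alpha\to0$.

*Luttinger parameter.* Only $\Phi$ enters the action nonlinearly. At fixed $\Phi$ the other fields are Gaussian. Their mean is linear in $\Phi$, through a kernel homogeneous of degree zero in momentum and frequency. Their propagator is thus the one at constant $\Phi$, which has a double pole, plus a term proportional to the propagator of $\Phi$. The latter is bounded when $\Phi$ is pinned.

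At long distances we may therefore set $\partial_x\Phi=0$ in Eq. (8) and minimize over $\partial_x\Theta$. Corrections from irrelevant operators vanish as $\alpha\to0$.

Represent each field by its coefficients on $(\phi_1,\phi_2,\theta_1,\theta_2)$. Let $G$ be the Gram matrix of $(\phi,\theta,\Phi)$ with weights $(1/v_1,1/v_2,1/v_1,1/v_2)$. The minimized energy density is $z^TG^{-1}z/2\pi$, with $z=(\partial_x\phi,\partial_x\theta,0)$. Its cross term shifts the two chiral velocities but no exponent. Hence

$$
K^2=\frac{(G^{-1})_{\theta\theta}}{(G^{-1})_{\phi\phi}}=\frac{G_{\phi\phi}G_{\Phi\Phi}-G_{\phi\Phi}^2}{G_{\theta\theta}G_{\Phi\Phi}-G_{\theta\Phi}^2}.
$$

In the numerator we may replace $\phi$ by $\phi_c=(r_1,r_2,0,0)$. It then equals

$$
d^{-2}\Big(\frac{r_1^2}{v_1}+\frac{r_2^2}{v_2}\Big)\Big(\frac{r_2^2}{v_1}+\frac{r_1^2}{v_2}\Big).
$$

For the denominator, put $J(f)=(f_1,f_2,f_2/d,-f_1/d)$, so that $\Phi=J(r)$ and $\theta=-J(s)/2$. The scalar product of $J(f)$ and $J(g)$ is $w_1f_1g_1+w_2f_2g_2$, where

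$$
w_1=\frac1{v_1}+\frac1{d^2v_2},\qquad w_2=\frac1{v_2}+\frac1{d^2v_1}.
$$

The denominator is therefore $d^2w_1w_2$, and

$$
\boxed{K^2=\frac{(r_1^2v_1+r_2^2v_2)(r_1^2v_2+r_2^2v_1)}{(v_1+d^2v_2)(v_2+d^2v_1)}.} \tag{11}
$$

As a check, take separate spin and charge modes with equal velocities. Then $r=(0,\sqrt{2K_c})$ and $d=\sqrt{K_cK_s}$. Equations (9) and (11) reduce to $\Delta=(K_c+K_s^{-1})/2$ and $K=2K_c/(1+K_cK_s)$, as in Ref. [8].

### D. Interplay Between DSOC and Attraction in the Phase Diagram

The stability problem is now to decide where $\Delta<2$ and $K>1$. The answer is governed by

$$
m=\frac{1-n}{1-np}\in(0,1).
$$

Let $\xi(x)$ solve $\xi=1-a^2\chi_2\xi$, with $X_2$ fixed by $m=1-2\int_{-X_2}^{X_2}a(x)\xi(x)\,dx$. The number $\xi=\xi(X_2)$ is the dressed charge of the Heisenberg chain at relative magnetization $m$.

**Theorem.** Fix $n$, $p$ and $\tau$.

**(a)** $\Delta$ increases strictly with $|U|$, from $1$ at $U\to0$ to

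$$
\Delta_\infty(m)=1+\xi^2+\tfrac14m^2(1+\xi^{-2}) \tag{12}
$$

at $U\to-\infty$. Hence there is a unique $U_c\in(0,\infty]$ such that $\Delta<2$ exactly when $|U|<U_c$.

**(b)** $U_c=\infty$ if and only if $m\le m_c$, where $0.58<m_c<0.60$.

**(c)** With $C=4\tan[\pi(\sqrt3-1)/2]=8.93\ldots$,

$$
U_c\ge C\tau\min\{\sin\pi np,\ \sin k_\uparrow\},\qquad \lim_{p\to1}U_c=C\tau\sin\pi n .
$$

**(d)** $r_1r_2/d\le K\le\Delta$. Moreover,

$$
K=1+\frac{|U|}{2\pi\tau(\sin k_\uparrow+\sin k_\downarrow)}+o(U)\quad(U\to0),
$$

$$
\lim_{U\to-\infty}K=2m,\qquad \lim_{p\to1}K=1+\frac2\pi\arctan\frac{|U|}{4\tau\sin\pi n}.
$$

**(e)** For every $U<0$ there is a nonempty open set of $(n,p)$ on which $\Delta<2$ and $K>1$.

The proof shows that $\Delta$ decreases in both $X_1$ and $X_2$, and that both $X_i$ decrease as $|U|$ grows.

#### 1. Positivity

We use a rearrangement due to Lieb and Wu [10]. Let $S=a(1+a^2)^{-1}$. Its kernel is $1/[4\cosh(\pi x/2)]$, with integral $1/2$.

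Suppose $F=g-T\chi F$, and write $g_2-a\chi_1g_1=a\zeta$. Eliminating $F_1$ gives

$$
F_2=S\zeta+WF_2,\qquad W=S\chi_1a\chi_2+Sa(1-\chi_2).
$$

The kernel of $W$ is nonnegative, and $W1\le Sa1=1/2$. The bounded solution is therefore unique and equals $F_2=\sum_{l\geq0}W^lS\zeta$. Two consequences follow.

- If $\zeta\ge0$ and $\zeta\neq0$, then $F_2>0$.
- If $\zeta$ is odd and nonnegative for $x>0$, so is $F_2$. This holds because the kernels of $a$ and $S$ are even and decrease with $|x|$.

The resolvent $R=-(1+T\chi)^{-1}T$ satisfies $R_{ij}(x,y)=R_{ji}(y,x)=R_{ij}(-x,-y)$. Its first column corresponds to $\zeta=-\delta_y$, and its second to $\zeta=-(1-\chi_1)a\delta_y$. Hence $R_{21}<0$, $R_{22}<0$ and $R_{11}=-a\chi_2R_{21}>0$. Define

$$
A_i=R_{ii}(X_i,-X_i),\qquad B=R_{21}(X_2,X_1),\qquad B'=R_{21}(X_2,-X_1).
$$

Using also the odd source $\delta_{X_1}-\delta_{-X_1}$, we obtain

$$
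A_1>0>A_2,\qquad B\le B'<0. \tag{13}
$$

Next, $r-(0,1)$ has the source $g_1=1-a\chi_21\ge0$, $g_2=ag_1$. This gives $\zeta=(1-\chi_1)g_1\geq 0$, so $r_2(x)>1$. It follows that $r_1=1-a\chi_2r_2\le1$.

Equation (6) can be rewritten as

$$
f_1=q_1-a\chi_2f_2,\qquad f_2=q_2-q_1+a(1-\chi_1)f_1. \tag{14}
$$

For $f=r$, substitution gives $r_1=Sa\chi_1r_1+S(1-\chi_2)r_2$, and iteration shows $r_1>0$. Thus

$$
0<r_1\le1<r_2. \tag{15}
$$

#### 2. Dependence on the Fermi points

Write $\partial_j=\partial/\partial X_j$. Differentiating Eq. (6) gives

$$
\begin{aligned}
\partial_jf_i(x)&=[R_{ij}(x,X_j)+R_{ij}(x,-X_j)]\,f_j,\\
f_i'(x)&=\textstyle\sum_j[R_{ij}(x,-X_j)-R_{ij}(x,X_j)]\,f_j .
\end{aligned}\tag{16}
$$

For the boundary values, with $j\ne i$, this becomes

$$
\partial_if_i=2A_if_i+(B'-B)f_j,\qquad \partial_if_j=(B+B')f_i .
$$

Consequently

$$
\partial_id=2A_id,\qquad \partial_i(r_1^2+r_2^2)=4A_ir_i^2+4B'r_1r_2 .
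$$

As $X_1\to\infty$ at fixed $X_2$, Eq. (14) gives $(r_1,r_2)\to(1,1)$ and $(s_1,s_2)\to(1,-1)$. So $d\to1$ and $\Delta\to1$. Since $A_1>0$, we have $0<d\le1$.

Also, by Eq. (13),

$$
\partial_1\ln\frac{d\,r_2}{r_1}=(B+B')\frac{r_1}{r_2}-(B'-B)\frac{r_2}{r_1}<0 .
$$

The ratio $d\,r_2/r_1$ tends to 1, so $d\,r_2>r_1$. Equation (15) gives $d\,r_1<r_2$.

Finally, Eq. (9) yields

$$
\partial_i\ln\Delta=\frac{4}{r_1^2+r_2^2}\left[A_i\,\frac{d^2r_i^2-r_j^2}{1+d^2}+B'r_1r_2\right]<0. \tag{17}
$$

The first term in the bracket is negative for both $i=1$ and $i=2$, and so is the second.

#### 3. Dependence on the coupling

We claim that at fixed $n$ and $p$,

$$
\frac{dX_i}{d\kappa}=\frac{v_i}{2\tau}. \tag{18}
$$

Set $y_1=\nu+\kappa\cos k\,F_1(\kappa\sin k)$ and $y_2=F_2$ in Eq. (7). Then

$$
F_i(x)=-\int_{|k|>k_0}R_{i1}(x,\kappa\sin k)\,\nu(k)\,dk .
$$

Write $I_i[\nu]=-F_i(X_i)$, so that

$$
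y_1(k_0)=\nu(k_0)-\kappa\cos k_0\,I_1[\nu],\qquad y_2(X_2)=-I_2[\nu]. \tag{19}
$$

For $\nu=1/2\pi$, the densities are $n_1=k_0/\pi+\int\chi_1F_1$ and $n_2=\int\chi_2F_2$. The symmetry of $R$, together with $f=q+R\chi q$, gives

$$
q_1-q_1n_1-q_2n_2=\int_{|k|>k_0}f_1(\kappa\sin k)\,\frac{dk}{2\pi}. \tag{20}
$$

Vary the right side with Eq. (16). The result is

$$
\sum_jf_j\left\{-\delta_{j1}\frac{\delta k_0}{\pi}+2I_j\!\left[\tfrac1{2\pi}\right]\delta X_j-\frac{I_j[\sin k]}{\pi}\,\delta\kappa\right\}.
$$

At fixed densities this vanishes for both $f=r$ and $f=s$. Since $d\ne0$, each brace vanishes.

Multiply the first brace by $\kappa\cos k_0$, and use $\kappa\cos k_0\,\delta k_0=\delta X_1-\sin k_0\,\delta\kappa$. By Eq. (19), both conditions then read

$$
-2\rho_j\,\delta X_j+\frac{\varepsilon_j'}{2\pi\tau}\,\delta\kappa=0,
$$

which is Eq. (18).

At $\delta\kappa=0$ the braces equal $-2\rho_1\delta k_0$ and $-2\rho_2\delta X_2$. The map $(k_0,X_2)\mapsto(n_1,n_2)$ therefore has a nonzero Jacobian, which justifies the differentiation.

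Equations (17) and (18) prove that $\Delta$ increases strictly with $|U|$.

#### 4. Limits and the critical attraction

*Explicit bound.* At $X_2=0$, Eq. (6) gives

$$
r_1=d=1,\qquad r_2=1+\eta,\qquad \eta=\frac2\pi\,{\rm arccot}\,X_1 .
$$

By Eq. (17),

$$
1<\Delta\le\tfrac12\left[1+(1+\eta)^2\right]. \tag{21}
$$

Integrating the first line of Eq. (7) gives $0\le k_0/\pi-n_1\le n_2$, that is, $\pi np\le k_0\le k_\uparrow$. Hence

$$
X_1\ge\kappa\min\{\sin\pi np,\ \sin k_\uparrow\}.
$$

This shows that $\Delta\to1$ as $U\to0$. The right side of Eq. (21) is below 2 exactly when $\eta<\sqrt3-1$, which gives the bound in (c).

As $p\to1$, we have $k_0\to\pi n$. Also $X_2\to0$, because $n_2\to0$ while $\rho_2(x)\ge\int_{|k|>k_0}S(x-\kappa\sin k)\,dk/2\pi$. The upper bound in Eq. (21) is then attained in the limit. Together with monotonicity in $|U|$, this gives the limit in (c).

*Infinite attraction.* As $\kappa\to0$, $X_1\to0$, and $X_2$ decreases to a limit. At $X_1=0$ we have $s=(1,0)$, $r_2=2\xi$ and $d=\xi$.

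The left side of Eq. (20) equals $1-n$ for $f=r$ and $1-np$ for $f=s$. Taking the ratio as $\kappa\to0$ gives

$$
m=r_1(0)=1-2\int\chi_2\,a(x)\,\xi(x)\,dx .
$$

Inserting these values in Eq. (9) gives Eq. (12) and completes (a). Both $r_1$ and $\Delta$ decrease strictly with $X_2$. So $m$ determines $X_2$ uniquely, and $\Delta_\infty$ increases strictly with $m$.

*The threshold.* On $[-X_2,X_2]$, the function $a^2\chi_21$ lies between

$$
c_-=\frac1\pi\arctan X_2\qquad\text{and}\qquad c_+=\frac2\pi\arctan\frac{X_2}2 .
$$

Since $\xi=r_2/2>0$, its extreme values there obey $\xi_{\max}\le1-c_-\xi_{\min}$ and $\xi_{\min}\ge1-c_+\xi_{\max}$. Therefore

$$
\frac{1-c_+}{1-c_+c_-}\le\xi(x)\le\frac{1-c_-}{1-c_+c_-}.
$$

Also $m=1-4c_-\bar\xi$, where $\bar\xi$ is a weighted mean of $\xi(x)$. Evaluating these bounds gives:

| $X_2$ | $\xi$ lies in | $m$ lies in | $\Delta_\infty$ |
|---|---|---|---|
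| 0.385 | (0.8915, 0.8958) | (0.5808, 0.5829) | $<1.994$ |
| 0.366 | (0.8963, 0.8999) | (0.5979, 0.5996) | $>2.003$ |

The unique root $m_c$ of $\Delta_\infty=2$ thus lies in $(0.58,0.60)$. This proves (b).

#### 5. The Luttinger parameter

With $\omega=v_1/v_2+v_2/v_1\ge2$, Eq. (11) reads

$$
K^2=\frac{r_1^4+r_2^4+r_1^2r_2^2\,\omega}{1+d^4+d^2\omega}.
$$

This is monotone in $\omega$, so $K$ lies between its values at $\omega=\infty$ and $\omega=2$. Their order is fixed by $(d\,r_2-r_1)(r_2-d\,r_1)>0$:

$$
\frac{r_1r_2}{d}\le K\le\frac{r_1^2+r_2^2}{1+d^2}\le\Delta. \tag{22}
$$

The last inequality is $4d^2\le(1+d^2)^2$.

As $\kappa\to0$ or $X_2\to0$, the integral $I_2[\sin k]$ tends to zero by oddness. So $v_2\to0$, while $v_1$ stays positive. Then $K$ tends to the limit of $r_1r_2/d$. This is $2m$ in the first case and $1+\eta$ in the second.

As $U\to0$, the Fermi points take their free values, $X_1/\kappa\to\sin k_\uparrow$ and $X_2/\kappa\to\sin k_\downarrow$. Since $\sin k_\uparrow>\sin k_\downarrow$, the quantities $e_\pm=1/[\pi(X_1\pm X_2)]$ are small. One iteration of Eq. (14) gives, up to $O(U^2)$,

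$$
r_1=1-e_-+e_+,\qquad r_2=1+e_-+e_+,\qquad d=1 .
$$

Both bounds on $K$ in Eq. (22) then equal $1+2e_++O(U^2)$. This completes (d).

For (e), choose $X_2$ such that $1/2<r_1<m_c$ at $X_1=0$. There $\Delta<2$ and $r_1r_2/d=2r_1>1$. Both inequalities persist for small $X_1$. At any given $U$, small $X_1$ is reached by taking $k_0$ near $0$ or $\pi$. The corresponding densities form an open set because the Jacobian is nonzero. ∎

#### 6. The resulting phase diagram

On the resonance (4), DSOC fixes the density, and $m$ increases from $1-n$ to $1$ as $p$ goes from 0 to 1. The theorem therefore identifies a threshold

$$
\beta_c=t\tan\frac{\pi(1-m_c)}2,\qquad 0.72\,t<\beta_c<0.78\,t .
$$

For $\beta\le\beta_c$, a sufficiently strong attraction removes the tongue at every polarization. For $\beta>\beta_c$, there is a range of polarizations at which it survives every attraction. At strong coupling there are three regimes:

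| Range of $m$ | Phase at weak RSOC and large attraction |
|---|---|
| $m>m_c$ | two-mode interband FFLO liquid |
| $1/2<m\le m_c$ | topological FFLO superfluid, $K\to2m>1$ |
| $m<1/2$ | helical liquid dominated by density waves, $K\to2m<1$ |

At sufficiently weak attraction, the tongue is a topological FFLO superfluid for every admissible $n$ and $p$. At intermediate attraction, Eq. (11) decides whether $K>1$.

As an example, take the interaction $U=-2t$ of Ref. [7] and $\beta=0.6\,t$. The resonance is at $n\simeq0.344$, and part (c) guarantees $\Delta<2$ for all $p\ge0.18$. Close to full polarization, $K\simeq1.29$ and $\Gamma\propto|\alpha|^{1.49}$.

## IV. Conclusion

We have determined, for all attractions and in the limit of weak RSOC, when the interband FFLO liquid gives way to a topological intraband one. DSOC tunes the spin flips into resonance with two of the four Fermi points. RSOC then gaps them and removes one of the two FFLO components. The surviving pairs have momentum $-\pi np$, and the exponents are given by Eqs. (9)–(11).

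This turns the numerical observation of Ref. [7], made at one interaction strength, into a stability criterion for every $U<0$. There is a single critical attraction, and it is infinite precisely for $(1-n)/(1-np)\le m_c$. A topological FFLO superfluid exists at every attraction.

The results are asymptotic in $\alpha$, and the range of $\alpha$ in which they apply depends on $U$, $n$ and $p$. They do not give the phase boundaries at $\alpha=\beta$ computed in Ref. [7], the prefactor of the gap, or the order of the transitions at the edges of the tongue. The resonance condition, the pair momentum and the exponents contain no adjustable parameters and can be tested by DMRG or in optical lattices.
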